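# Randomization behind the veil: identity-blind selection of the maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ezra, Feldman and Tang showed that an identity-blind algorithm can select the maximum of independent atomless values with about 0.562 times the success probability of the best order-aware online rule. They also showed that no deterministic algorithm does better. We prove that a random threshold achieves more than 0.656, and that no randomized identity-blind algorithm achieves 0.661. For arbitrary distributions, with no assumption on point masses, we determine the optimal randomized ratio exactly. It is approximately 0.4979.

## 1. Introduction

There are $n$ boxes with independent nonnegative values, and $M$ denotes the largest value. The boxes arrive one at a time. Each must be accepted or rejected on arrival, and at most one may be accepted. A rule *wins* if it accepts a value equal to $M$. Let $\mathrm{OPT}$ be the winning probability of the best online rule that knows the arrival order.

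An *identity-blind* algorithm knows the collection of distributions and sees the arriving values. It is not told the order, or which distribution produced a value. Its *gap* is the infimum of $\mathrm{ALG}/\mathrm{OPT}$ over instances and orders, where $\mathrm{ALG}$ is its winning probability. This is the max-probability model of Ezra, Feldman and Tang [1].

Let $\Gamma_{\rm cont}$ be the best gap of a randomized identity-blind algorithm on atomless distributions. Let $\Gamma_{\rm all}$ be the best gap on arbitrary distributions.

### Previous results

Against the offline benchmark the optimal ratio is $1/e$ [2]. Main Theorem 2 of [1] gives a deterministic threshold with gap about $0.562$ when $M$ has no large atoms, and shows that this is optimal among deterministic algorithms. For arbitrary distributions, [1] bounds the gap of deterministic algorithms by about $0.517$.

To my knowledge, $0.562$ was the best lower bound on $\Gamma_{\rm cont}$, and no upper bound for randomized algorithms had been published. The bound $0.806$ of [3] also concerns deterministic algorithms. The later results on unknown orders and hidden identities in [4, 5] concern the expected accepted value. For that objective, [1] already determines the randomized gap to be $1/2$.

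### New results

**Theorem 1.** $0.656<\Gamma_{\rm cont}<0.661$. The lower bound is achieved by a single random threshold whose law depends only on the law of $M$.

Thus randomization strictly helps, and our algorithm is within one percent of optimal. The exact value in this interval remains open. Section 5.3 extends the guarantee to the small-atom assumption used in [1].

**Theorem 2.** $\Gamma_{\rm all}=1/C$, where
$$
C=\max_{\ln 2\le z\le s\le 1}\left[1+s+(1-s)\,\frac{e^s(1-e^{-z})-s}{e^z-1-z}\right].
$$

Taking $z=\ln2<s<1$ shows that $C>2$. Numerically, $C\approx2.0085$ and $1/C\approx0.4979$.

Theorem 2 also corrects Claim A.1 in the arXiv version of [1], which states that a randomized threshold achieves $0.562$ on every instance. That claim fails under the stated convention that every value equal to $M$ wins. If the winner among tied boxes is instead determined by independent uniform labels seen on arrival, the instance is effectively atomless and Theorem 1 applies.

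Our method also gives a tight bound for thresholds when the order is known. For the expectation objective the corresponding constant is $1/2$ [6].

**Theorem 3.** For atomless distributions in a known order, the supremum of the winning probabilities of single thresholds is at least $\frac23\mathrm{OPT}$. The constant $2/3$ is best possible.

The main new tool is inequality (3) below, which bounds $\mathrm{OPT}$ in terms of the winning probabilities of all thresholds. For the expectation objective, performance as a function of the threshold is studied in [5, 7]. Our hard instances build on two ideas of [1]: Bernoulli boxes in increasing and then decreasing order, and coin boxes that hide the last copy of a value. Our use of Ramsey's theorem follows [8, 9].

## 2. Thresholds control the online optimum

In Sections 2 and 3 the values $X_1,\dots,X_n$ are atomless and indexed in arrival order. Let $F$ be the distribution function of $M$. Define the *depth* of box $i$ by
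$$Y_i=-\ln F(X_i)\in[0,\infty],$$
and put $S_i(x)=\Pr[Y_i>x]$. Then $\prod_iS_i(x)=e^{-x}$.

The functions $-\ln S_i$ are nonnegative and nondecreasing, and they sum to $x$. Hence they are Lipschitz, and
$$
S_i(x)=\exp\Big(-\int_0^x\lambda_i\Big),\qquad \lambda_i\ge0,\qquad \sum_i\lambda_i=1\ \text{ a.e.}
$$
Almost surely, the largest value belongs to the unique box of least depth. By independence, observing values rather than depths gives a rule only extra randomness. We therefore work with depths.

Define three functions.

- $W(x)$ is the winning probability of *threshold $x$*, which accepts the first box of depth at most $x$.
- $V(x)$ is the largest probability with which an order-aware rule wins with a box of depth at most $x$. Thus $\mathrm{OPT}=\lim_{x\to\infty}V(x)$.
- $w(x)=e^xW(x)$.

**Lemma 4.** The functions $W,V$ are locally Lipschitz and vanish at $0$. There is a measurable $a:(0,\infty)\to[0,1]$ such that, almost everywhere,
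$$
W'=e^{-x}-aW,\qquad V'\le e^{-x}-a\min\{W,e^{-x}\}.
$$

*Proof.* Threshold $x$ wins at box $j$ with probability
$$
W_j(x)=\prod_{k<j}S_k(x)\int_0^x\lambda_j(y)\prod_{k\ge j}S_k(y)\,dy .
$$
In particular, $W(x)\ge xe^{-x}>0$ for $x>0$. Differentiating gives $W_j'=\lambda_je^{-x}-W_j\sum_{i<j}\lambda_i$. Put $L_i=\sum_{j>i}W_j\in[0,W]$ and $a=\sum_i\lambda_iL_i/W\in[0,1]$. Summing over $j$ gives $W'=e^{-x}-aW$.

Let $U_i(x)$ be the analogue of $V(x)$ for the game on boxes $i,\dots,n$ alone, with the same depths. Put $U_{n+1}=0$ and $R_i=\prod_{k\ge i}S_k$. Backward induction gives
$$
U_i(x)=S_i(x)U_{i+1}(x)+\int_0^x\lambda_i(y)S_i(y)\max\{R_{i+1}(y),U_{i+1}(y)\}\,dy .
$$
So $U_i$ is locally Lipschitz, and $U_i'=S_iU_{i+1}'+\lambda_iS_i(R_{i+1}-U_{i+1})^+$. Unrolling this for $V=U_1$ gives
$$
V'=\sum_i\lambda_i\Big(e^{-x}-U_{i+1}\prod_{k\le i}S_k\Big)^+ .
$$
Threshold $x$ is one of the rules available on boxes $i+1,\dots,n$, so $U_{i+1}\prod_{k\le i}S_k\ge L_i$. Since $0\le L_i\le W$,
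$$
(e^{-x}-L_i)^+=e^{-x}-\min\{L_i,e^{-x}\}\le e^{-x}-\frac{L_i}{W}\min\{W,e^{-x}\}.
$$
Multiply by $\lambda_i$ and sum. ∎

It follows that
$$
w'=1+(1-a)w,\qquad\text{so}\qquad w'\ge1\quad\text{and}\quad x\le w(x)\le e^x-1. \tag{1}
$$

We now eliminate $a$. Define
$$
\varphi(v)=\begin{cases}v,&v\le1,\\1+\ln v,&v\ge1,\end{cases}
\qquad
h(v)=\begin{cases}0,&v\le1,\\1-1/v+\ln v,&v\ge1.\end{cases}
$$
Then $v\varphi'(v)=\min\{v,1\}$ and $h(v)=1-(1+v)\varphi'(v)+\varphi(v)$. The function $h$ is nondecreasing, and it is concave on $[1,\infty)$.

For any measurable $a$ with values in $[0,1]$, the solution of $w'=1+(1-a)w$ with $w(0)=0$ satisfies
$$
\int_0^xe^{-y}\big(1-a\min\{w,1\}\big)\,dy=e^{-x}\varphi(w(x))+\int_0^xe^{-y}h(w(y))\,dy. \tag{2}
$$
Indeed, both sides vanish at $0$ and have the same derivative. By Lemma 4, $V(x)$ is at most the left side. Also $\varphi(w(x))\le1+x$ by (1). Letting $x\to\infty$ gives the main inequality:
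$$
\boxed{\ \mathrm{OPT}\le\int_0^\infty e^{-x}h(w(x))\,dx.\ } \tag{3}
$$

We also need a bound in terms of a single value of $w$. Put
$$D(z)=e^z-1-z.$$
For $0\le x\le1$, each $v\in[x,e^x-1]$ equals $x+D(z)$ for a unique $z\in[0,x]$. Define
$$
f_x(v)=\begin{cases}
v,&v\le1,\\
e^{v-1},&v\ge1\text{ and }z\le\ln2,\\
e^x(1-e^{-z}),&z\ge\ln2 .
\end{cases}
$$
This function is continuous and increasing in $v$. It is convex on the range where $z\le\ln2$.

**Lemma 5.** For $0\le x\le1$,
$$
V(x)\le e^{-x}\varphi(w(x))+\int_0^xe^{-y}h(w(y))\,dy\le e^{-x}f_x(w(x)).
$$

*Proof.* The first inequality was shown above. Write $w(x)=x+D(z)$ and set $\bar w(y)=y+D(\min\{y,z\})$. By (1), $w\le\bar w$ on $[0,x]$, with equality at $x$. So replacing $w$ by $\bar w$ can only increase the middle expression.

The function $\bar w$ solves the differential equation in (1) with $a=0$ before $z$ and $a=1$ after $z$. By (2), the middle expression for $\bar w$ equals
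$$
1-e^{-z}+\int_z^xe^{-y}\big(1-y-D(z)\big)^+dy .
$$
An antiderivative of $e^{-y}(1-y-D(z))$ is $e^{-y}(y+D(z))$, whose value at $y=z$ is $1-e^{-z}$. In the three cases defining $f_x$, the expression is therefore $e^{-x}w(x)$, $e^{D(z)-1}$ and $1-e^{-z}$, respectively. ∎

### Proof of Theorem 3

Let $c=\sup_xW(x)$. Then $w(x)\le ce^x$, so (3) gives
$$
\mathrm{OPT}\le c\int_0^\infty e^{-y}h(e^y)\,dy=c\int_0^\infty e^{-y}(1-e^{-y}+y)\,dy=\tfrac32c .
$$

For tightness, let $b(x)=2e^{-x}$ on $(\ln2,T]$ and $b(x)=0$ elsewhere. Partition $(\ln2,T]$ into intervals of length at most $\delta$. For each interval, create a box with $\lambda_i=b$ on that interval and $\lambda_i=0$ elsewhere. These boxes arrive with the deepest interval first. They are followed by a last box with $\lambda_n=1-b$. To realize these depths by atomless values, take $X_i=1+e^{-Y_i}$ if $Y_i<\infty$, and take $X_i$ uniform on $[0,1]$ otherwise.

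Accepting the last box wins with probability $\int_0^\infty(1-b)e^{-x}dx\ge3/4$.

Outside $(\ln2,T]$ we have $W'=e^{-x}$, so $W(\ln2)=1/2$. On the interval of box $i$ we have $L_i=W-W_i$ and $W_i\le\delta$, so $W'=-b\,(W-\frac12-W_i)$. Hence $W\le\frac12+\delta+e^{-T}$ everywhere. A threshold below the support of $M$ does no better than $\lim_{x\to\infty}W(x)$. Let $\delta\to0$ and $T\to\infty$. ∎

## 3. A random threshold with gap above 0.656

For $y\ge0$ define
$$
\omega(y)=\begin{cases}1+2y,&y\le0.4,\\1.8\,e^{y-0.4},&y\ge0.4,\end{cases}
\qquad
g(y)=\frac1{\omega(y)}+\frac1{\omega(y)^2}.
$$
Thus $g(y)=h'(\omega(y))$ for $y>0$. Put $A=0.2983$ and
$$
K=A+\int_0^\infty g=A+\frac{h(1.8)}2+\frac1{1.8}+\frac1{2\cdot1.8^2}\approx1.524292<\frac1{0.656}.
$$

**Algorithm.** With probability $A/K$, set $x=1$. Otherwise set $x=1+y$, where $y$ has density proportional to $g$. Accept the first value $X_i$ with $F(X_i)\ge e^{-x}$.

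We prove $\mathrm{OPT}\le K\cdot\mathrm{ALG}$, which is the lower bound in Theorem 1.

Write $v=w(1)=1+D(z)=e^z-z$ with $z\in[0,1]$, and put $u(y)=w(1+y)$. By (1), $u(y)\ge v+y\ge1$. By the definition of the algorithm,
$$
eK\cdot\mathrm{ALG}=Av+\int_0^\infty e^{-y}g(y)u(y)\,dy .
$$
Apply (3), and bound the integral over $[0,1]$ by Lemma 5. This gives
$$
e\,(\mathrm{OPT}-K\cdot\mathrm{ALG})\le f_1(v)-1-\ln v-Av+\Delta, \tag{4}
$$
where
$$
\Delta=\int_0^\infty e^{-y}\big(h(u)-gu\big)\,dy .
$$

Concavity of $h$ on $[1,\infty)$ gives the pointwise bound
$$
h(u)-gu\le h(\omega)-g\omega=\ln\omega-2/\omega. \tag{5}
$$
The integral of $e^{-y}(\ln\omega-2/\omega)$ over $[0,0.4]$ is $-e^{-0.4}\ln1.8$. Its integral over $[0.4,\infty)$ is $e^{-0.4}h(1.8)$.

**Case 1: $z\le\ln2$.** By (5), $\Delta\le\frac49e^{-0.4}<0.298$. So the right side of (4) is at most
$$
e^{v-1}-1-\ln v+0.298-0.2983\,v,\qquad 1\le v\le2-\ln2 .
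$$
This function is convex. Its values at the endpoints are $-0.0003$ and approximately $-0.000315$. Hence it is negative throughout.

**Case 2: $z\ge\ln2$.** Keep (5) for $y\ge0.4$. For $y\le0.4$, use the tangent to $h$ at $1.4+y$ instead. Since $1.4+y\ge\omega(y)$, we have $h'(1.4+y)\le g(y)$. Together with $u\ge v+y$, this gives
$$
h(u)-gu\le h(1.4+y)+h'(1.4+y)(v-1.4)-g(y)(v+y).
$$

Set
$$
\kappa=\frac{e^{-0.4}}{1.8},\qquad I=\int_0^{0.4}\frac{e^{-y}\,dy}{1+2y},\qquad J=\int_0^{0.4}\frac{e^{-y}\,dy}{(1+2y)^2}.
$$
Direct integration gives
$$
\begin{aligned}
\int_0^{0.4}e^{-y}h(1.4+y)\,dy+e^{-0.4}h(1.8)&=1+\ln1.4-\kappa,\\
\int_0^{0.4}e^{-y}h'(1.4+y)\,dy&=\tfrac57-\kappa,\\
\int_0^{0.4}e^{-y}g(y)(v+y)\,dy&=\tfrac12-0.9\kappa+vI+(v-\tfrac12)J .
\end{aligned}
$$
Integration by parts gives $I+2J=1-\kappa$. The substitution $t=y+\frac12$ gives
$$
I=\frac{\sqrt e}{2}\Big(\ln1.8+\sum_{k\ge1}\frac{(-1)^k(0.9^k-0.5^k)}{k\cdot k!}\Big).
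$$
To six decimals, $\kappa=0.372400$, $I=0.246970$ and $J=0.190315$. Therefore
$$
\Delta\le\Big(\ln1.4+1.3\kappa-\tfrac12+\tfrac J2\Big)-\Big(I+J+\kappa-\tfrac57\Big)v\le0.4158-0.0953\,v .
$$

The right side of (4) is thus at most
$$
Q(z)=e-e^{1-z}-1-\ln(e^z-z)+0.4158-0.3936\,(e^z-z).
$$
On $[0,1]$,
$$
Q''(z)=-e^{1-z}-\frac{(2-z)e^z-1}{(e^z-z)^2}-0.3936\,e^z\le-1 .
$$
At $z=0.76$ we have, to six decimals,
$$e^{1-z}=1.271249,\qquad e^z-z=1.378276,\qquad \ln(e^z-z)=0.320834.$$
These give $Q(0.76)<-0.0004$ and $|Q'(0.76)|<0.003$. Hence $Q(z)\le Q(0.76)+\frac12Q'(0.76)^2<0$ on $[0,1]$.

In both cases $\mathrm{OPT}\le K\cdot\mathrm{ALG}$. ∎

## 4. No randomized algorithm achieves 0.661

### 4.1 Hiding the clock

A *clockless rule* is a possibly randomized rule that sees only the sequence of nonzero values, without their arrival times.

**Lemma 6.** Fix $\eta>0$ and $m$ boxes with finite supports. One can add finitely many boxes of constant value $0$ so that the following holds. For every identity-blind algorithm there are $m$ arrival slots and a clockless rule such that, for every order of the original boxes in those slots,
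$$
\mathrm{ALG}\le\Pr[\text{the clockless rule wins}]+\Pr[M=0]+\eta .
$$

*Proof.* Whenever the algorithm would accept a zero, make it reject that box and all later ones. This costs at most $\Pr[M=0]$.

For $k\le m$, consider slots $t_1<\dots<t_k$ and nonzero values $y_1,\dots,y_k$ from the supports. Feed the algorithm $y_j$ in slot $t_j$, and zero in all other slots up to $t_k$. Let $q(t,y)$ be its probability of accepting at $t_k$, given that it has not accepted earlier. Set $q(t,y)=0$ if this is undefined.

Colour the set $\{t_1,\dots,t_k\}$ by the vector $(q(t,y))_y$, rounded down to multiples of $\eta/m$. The number of colours is bounded independently of the algorithm and of the number of slots. Apply the finite Ramsey theorem successively for $k=1,\dots,m$. With enough slots, we obtain $m$ slots whose $k$-subsets all have the same colour, for each $k$.

These colours specify the acceptance probabilities of a clockless rule. It can be coupled with the algorithm so that they disagree with probability at most $m\cdot\eta/m=\eta$. ∎

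### 4.2 Random staircases

Fix $\ln2\le z\le s\le1$, a horizon $T\ge s$ and a small step $\delta>0$. Put
$$
\theta=\frac{1-s}{D(z)}\in[0,1],\qquad m=\lceil T/\delta\rceil,\qquad p=1-e^{-\delta}.
$$
For $1\le i\le m$, box $i$ has *position* $x_i=(i-1)\delta$. With probability $p$ it is *active* and has value $m+2-i$. Otherwise its value is $0$. The probability that no better box is active is $e^{-x_i}$.

Each box is labelled *early* or *late*. The early boxes arrive first, in increasing order of their nonzero values. The late boxes follow in decreasing order. The labels are drawn as follows.

- With probability $\theta$, all boxes with $x_i<z$ are late. We call this the *late scenario*. Otherwise they are all early, which we call the *early scenario*.
- Independently, each box with $x_i\ge z$ is early with probability $a(x_i)$, where $a(x)=\min\{1,e^{s-x}\}$.

Among boxes $1,\dots,i$, box $i$ arrives first if it is early and last if it is late.

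**Lemma 7.** Averaged over the labels, every clockless rule wins with probability at most $e^{-s}+o(1)$ as $\delta\to0$.

*Proof.* Let $B_i$ be the best average winning probability of a clockless rule on boxes $1,\dots,i$. Suppose box $i$ is early with probability $a$, independently of the preceding labels. Consider a rule that accepts the value of box $i$ with probability $q$ when that value is its first observation.

- If box $i$ is inactive, the rule wins with probability at most $B_{i-1}$.
- If box $i$ is active and early, the rule wins with probability at most $qe^{-x_i}+(1-q)B_{i-1}$.
- If box $i$ is active and late, the rule wins with probability at most $B_{i-1}+qe^{-x_i}$. Here box $i$ can be the maximum only if it is the first observation.

Averaging and maximizing over $q$ gives
$$
B_i\le B_{i-1}+p\,\big(e^{-x_i}-aB_{i-1}\big)^+. \tag{6}
$$
The right side is increasing in $B_{i-1}$. Since $p=\delta+O(\delta^2)$, it is an Euler step for the Lipschitz equation $B'=(e^{-x}-aB)^+$. So the solution of this equation bounds $B_i$ up to $o(1)$.

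First consider the boxes of position less than $z$, and reveal the scenario to the rule. In the late scenario it wins with probability at most $1-e^{-z}+o(1)$. In the early scenario, (6) with $a=1$ gives the bound $ze^{-z}+o(1)$. We may therefore start the equation at
$$
B(z)=\theta(1-e^{-z})+(1-\theta)ze^{-z}=e^{-z}(z+1-s).
$$
With $a(x)=\min\{1,e^{s-x}\}$, the solution is $e^{-x}(x+1-s)$ on $[z,s]$ and the constant $e^{-s}$ afterwards. ∎

### 4.3 The upper bound in Theorem 1

An order-aware rule can use the labels. Consider the rule that accepts the first active box that is late or has position less than $r$.

Let $P_i$ be its winning probability on boxes $1,\dots,i$. The increment $P_i-P_{i-1}$ equals

- $pe^{-x_i}$, if box $i$ is late;
- $p(e^{-x_i}-P_{i-1})$, if box $i$ is early and $x_i<r$;
- $0$, otherwise.

Fix the scenario, average over the remaining labels, and let $\delta\to0$. The limit satisfies $P(0)=0$ and
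$$
P'=e^{-x}-aP\quad(x<r),\qquad P'=(1-a)e^{-x}\quad(x>r).
$$
Here $a$ equals $0$ on $[0,z)$ in the late scenario, and $1$ on $[0,z)$ in the early scenario.

In the late scenario take $r=0$. Then $P(\infty)=1-e^{-z}+e^{-s}/2$.

In the early scenario take $r>s$ and put $t=1-e^{s-r}=\int_s^ra$. Then $P(s)=se^{-s}$. On $[s,r]$ we have $(P-e^{-s})'=-a(P-e^{-s})$, so $P(r)=e^{-s}(1-(1-s)e^{-t})$. The range $x>r$ adds $e^{-s}(1-t^2)/2$.

As $\delta\to0$ and then $T\to\infty$, the average of $\mathrm{OPT}$ is therefore at least $e^{-s}H-o(1)$, where
$$
H=\theta\Big(e^s-e^{s-z}+\frac12\Big)+(1-\theta)\Big(\frac32-(1-s)e^{-t}-\frac{t^2}2\Big).
$$
Choose $z=0.75$, $s=0.85$ and $t=0.13$. To six decimals, $\theta=0.408719$ and the two brackets are $1.734476$ and $1.359836$. Thus $H>1.5129>1/0.661$.

Pad the instance as in Lemma 6. By Lemma 7, every identity-blind algorithm has average winning probability at most $e^{-s}+e^{-T}+\eta+o(1)$ when the staircase occupies the slots given by Lemma 6. Hence some order has $\mathrm{ALG}/\mathrm{OPT}$ at most $1/H$ plus an arbitrarily small error.

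Finally, make the instance atomless by adding independent uniform noise from $[0,1)$ to every box. An algorithm for the original instance can simulate this noise, and a win with noise is also a win without it. So the upper bound on $\mathrm{ALG}$ persists. The lower bound on $\mathrm{OPT}$ counts only wins with a unique nonzero maximum, so it persists too. Therefore $\Gamma_{\rm cont}\le1/H<0.661$. ∎

## 5. Arbitrary distributions

### 5.1 The upper bound in Theorem 2

Take $(z,s)$ attaining $C$, and the random staircase with $T=s$. Add $N+k$ *coins*, where $k=\lfloor N^{1/4}\rfloor$. Each coin has value $0$ or $1$ with equal probability, so every active staircase box beats every coin. Place $N$ coins before the staircase and $k$ after it. We let $\delta\to0$ and $N\to\infty$.

Consider the following order-aware rule. It skips the first $N$ coins. In the late scenario it accepts the first active late staircase box. In the early scenario it accepts the first active staircase box. If it passes the staircase, it accepts the next value $1$.

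The last step wins with probability $e^{-s}-o(1)$. So the average of $\mathrm{OPT}$ is at least
$$
\theta(1-e^{-z})+(1-\theta)se^{-s}+e^{-s}-o(1)=Ce^{-s}-o(1).
$$

Now fix a deterministic clockless rule. Let $j\in\{1,2,\dots,\infty\}$ be the index at which it stops on the input $1,1,1,\dots$. Let $Z$ be the number of ones among the first $N$ coins. Condition on $Z$.

- If $Z\ge j$, the rule accepts a coin before the staircase. It wins with probability $e^{-s}+o(1)$.
- If $Z<j-k$, the rule accepts nothing when no staircase box is active. It can therefore win only within the staircase. By Lemma 7, this has probability at most $e^{-s}+o(1)$.
- The remaining event $j-k\le Z<j$ has probability $O(k/\sqrt N)=o(1)$, uniformly in $j$.

Randomized clockless rules are mixtures of deterministic ones, so they also win with average probability at most $e^{-s}+o(1)$. Since $\Pr[M=0]\le2^{-N}$, Lemma 6 gives $\Gamma_{\rm all}\le1/C$. ∎

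### 5.2 A matching algorithm

Choose $\tau$ such that
$$
u_0:=\Pr[M<\tau]\le1/e\le u_1:=\Pr[M\le\tau].
$$
Put $x=\ln(1/u_1)\in[0,1]$ and $\rho=u_0/u_1$.

The *strict rule* accepts the first value greater than $\tau$. The *weak rule* accepts the first value at least $\tau$. Write the winning probability of the strict rule as $u_1v$. The number $v$ depends on the order, but $x$ and $\rho$ do not.

Index the boxes in arrival order. Let $M_i=\max_{k\ge i}X_k$, with $M_{n+1}=-\infty$. Let $O_i(t)$ be the optimal probability, on boxes $i,\dots,n$ alone, of accepting a value that equals $M_i$ and is at least $t$.

We will remove ties as follows. List all atoms of the distributions as $t_1,t_2,\dots$, and put $\psi(t)=t+\sum_{k:t_k<t}2^{-k}$. Replace a non-atom value $t$ by $\psi(t)$. Replace the value $t_k$ by a uniform point of a subinterval of $[\psi(t_k),\psi(t_k)+2^{-k}]$. The new values are atomless, determine the old values, and preserve strict inequalities. By giving different boxes disjoint subintervals, we can impose any priority order at each atom.

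**Lemma 8.** We have $x\le v\le e^x-1$ and $\mathrm{OPT}\le u_1(1+f_x(v))$.

*Proof.* The strict rule wins only if $M>\tau$, so $v\le e^x-1$.

Consider the goal of winning with a value greater than $\tau$. By backward induction, an optimal rule accepts $X_i=t$ exactly when $t>\tau$, no earlier value exceeds $t$, and $i$ belongs to
$$
\mathcal A(t)=\{i:\Pr[M_{i+1}\le t]\ge O_{i+1}(t)\}.
$$
At each atom $t$, give the boxes of $\mathcal A(t)$ priority over all others. Within $\mathcal A(t)$, give earlier boxes priority. This tie-breaking is used only in the analysis.

If the rule wins with value $t$, it has accepted the first box of $\mathcal A(t)$ with that value. So it still wins after ties are removed. Using tildes for the resulting atomless instance, we get $\mathrm{OPT}\le\Pr[M\le\tau]+\widetilde V(x)$.

In that instance the strict rule is threshold $x$. Removing ties can only lower its winning probability, so $x\le\widetilde w(x)\le v$. Lemma 5 and the monotonicity of $f_x$ give $\widetilde V(x)\le u_1f_x(v)$. ∎

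**Lemma 9.** The winning probability $G$ of the weak rule satisfies $G\ge u_1(1+\rho(v-1))$. If $v\le1$, then also $G\ge\mathrm{OPT}/2$.

*Proof.* The weak rule wins whenever $M=\tau$. So $G=u_1-u_0+L$, where $L$ is its probability of winning with a value greater than $\tau$.

The probability that it does so at box $j$ equals the corresponding probability for the strict rule, multiplied by
$$\prod_{k<j}\frac{\Pr[X_k<\tau]}{\Pr[X_k\le\tau]}\ge\rho.$$
Thus $L\ge\rho u_1v$, which proves the first claim.

Now let $v\le1$. Lemma 8 gives $\mathrm{OPT}\le2u_1$. If $L\ge u_0$, then $G\ge u_1$ and we are done.

Suppose $L<u_0$. Let $G^{(i)}$ and $L^{(i)}$ be the analogues of $G$ and $L$ on boxes $i,\dots,n$ alone. Then
$$
L^{(i)}\prod_{k<i}\Pr[X_k<\tau]\le L<u_0 .
$$
Hence $L^{(i)}<\Pr[M_i<\tau]$, and so $G^{(i)}\le\Pr[M_i\le\tau]$.

Backward induction now shows that $O_i(\tau)=G^{(i)}$. Indeed, accepting $X_i=t\ge\tau$ is optimal, because
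$$
\Pr[M_{i+1}\le t]\ge\Pr[M_{i+1}\le\tau]\ge G^{(i+1)}=O_{i+1}(\tau)\ge O_{i+1}(t).
$$
Therefore $\mathrm{OPT}\le G+u_0$. Finally, $v\ge x$ and $1-\rho\ge\rho\ln(1/\rho)$ give
$$
G\ge u_1(1-\rho+\rho x)\ge u_0\ln(1/u_0)\ge u_0 .
$$
So $\mathrm{OPT}\le2G$. ∎

**Lemma 10.** For each $x\in[0,1]$ there is $\mu\in[0,1]$ such that
$$
1+f_x(v)\le C\,(1+\mu(v-1))\qquad\text{for all }v\in[x,e^x-1].
$$

*Proof.* If $x\le\ln2$, then $f_x(v)=v$, and $\mu=1/2$ works because $C\ge2$. Otherwise put
$$
\sigma=\max_{\ln2\le z\le x}\frac{e^x(1-e^{-z})-x}{D(z)}\ge0,\qquad C_x=1+x+\sigma(1-x)\le C .
$$
We have $f_x(v)\le x+\sigma(v-x)$. On the range $z\ge\ln2$, this follows from the definition of $\sigma$. On the range $z\le\ln2$, it holds at both endpoints and $f_x$ is convex. Thus
$$1+f_x(v)\le C_x(1+\mu(v-1)),\qquad\text{where }\mu=\sigma/C_x.$$

It remains to check $\mu\le1$, that is, $\sigma x\le1+x$. It suffices to show $\sigma\le2$. For $x\ge z\ge\ln2$, the numerator $e^x(1-e^{-z})-x$ is nondecreasing in $x$, so it is at most $e(1-e^{-z})-1$. The function $e(1-e^{-z})-1-2D(z)$ is negative at $z=\ln2$ and decreasing afterwards. Hence $\sigma\le2$. ∎

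**Algorithm.** Take $\mu$ from Lemma 10. If $\rho<\mu$, run the strict rule with probability $q=(\mu-\rho)/(1-\rho)$, and run the weak rule otherwise. If $\rho\ge\mu$, run the weak rule.

If $\rho<\mu$, Lemmas 8–10 give
$$
\mathrm{ALG}\ge u_1\big[qv+(1-q)(1+\rho(v-1))\big]=u_1(1+\mu(v-1))\ge\mathrm{OPT}/C .
$$
If $\rho\ge\mu$ and $v\ge1$, then again $\mathrm{ALG}\ge u_1(1+\mu(v-1))\ge\mathrm{OPT}/C$. If $\rho\ge\mu$ and $v<1$, Lemma 9 gives $\mathrm{ALG}\ge\mathrm{OPT}/2\ge\mathrm{OPT}/C$. This completes the proof of Theorem 2. ∎

### 5.3 Small atoms

**Corollary 11.** Suppose every atom of $M$ has mass at most $\varepsilon\in(0,1)$. Then the algorithm of Section 3, with uniform random tie-breaking, has gap at least $0.656\,(1-e\varepsilon\ln(e/\varepsilon))$.

*Proof.* Remove ties as in Section 5.2, using the whole interval for every box. An identity-blind algorithm can do this itself. The online optimum decreases by at most the probability of a tie for the maximum.

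Let $t$ be an atom of $M$ with mass $m_t$. Given $M\le t$, the events $X_i=t$ are independent, and at least one occurs with probability $m_t/F(t)$. Conditioning on the first that occurs shows that at least two occur with probability at most $(m_t/F(t))^2$. The intervals $(F(t)-m_t,F(t)]$ are disjoint, so a tie for the maximum has probability at most
$$
\sum_t\frac{m_t^2}{F(t)}\le\int_0^1\min\{1,\varepsilon/u\}\,du=\varepsilon\ln(e/\varepsilon).
$$
Thus $\mathrm{ALG}\ge0.656\,(\mathrm{OPT}-\varepsilon\ln(e/\varepsilon))$. The claim follows because $\mathrm{OPT}\ge\widetilde W(1)\ge1/e$. ∎
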